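\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Dc}{\mathcal{D}^{\mathrm{c}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\cd}{\operatorname{cd}_{\D}}
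\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GK}{\operatorname{GKdim}}

\begin{document}

\title[Local cohomology and $\D$-cohomological dimension]{Local cohomology and $\D$-cohomological dimension in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sect:intro}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. On a smooth projective $k$-variety $X$, consider Grothendieck's sheaf $\D_X$ of differential operators. By a $\D_X$-module we mean a left module that is quasi-coherent over $\O_X$. Put
\[
\cd X=\max\{\,i : \H^i(X,M)\neq0\text{ for some $\D_X$-module }M\,\}.
\]
In characteristic zero this number vanishes for flag varieties (\cite{BB}). Kashiwara and Lauritzen (\cite{KL}) found a Schubert variety $Y$ of codimension two in $X=\Gr(2,5)$ with $\H^1(X,\SH^2_Y(\O_X))\neq0$. Thus $\cd\Gr(2,5)\ge1$ for every $p$.

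In this paper we determine the exact extent of this failure of vanishing on all Grassmannians.

\begin{theorem}\label{thm:gr}
For every $p$ and $0<d<N$,
\[
\cd\Gr(d,N)=(d-1)(N-d-1).
\]
\end{theorem}

The maximum is attained by a local cohomology module. In fact the top non-vanishing degree can be found for every Schubert variety.

\begin{theorem}\label{thm:schubert}
Let $X$ be a flag variety of Picard number one and $Y\subset X$ a Schubert variety of codimension $c>0$. Let $m(Y)$ be the least dimension of a Bruhat cell not contained in $Y$. For every $p$,
\[
\max\{\,i:\H^i(X,\SH^c_Y(\O_X))\neq0\,\}=\dim Y+1-m(Y).
\]
\end{theorem}

In the example of \cite{KL} one has $\dim Y=m(Y)=4$. For the Schubert variety of subspaces containing a fixed line in $\Gr(d,N)$ one has $\dim Y=(d-1)(N-d)$ and $m(Y)=d$, which gives the value in Theorem \ref{thm:gr}.

The upper bound has to cover all $\D_X$-modules, and we prove such bounds in every type. Let $G$ be a simply connected simple group of rank $\ell$, with Coxeter number $h$ and dual Coxeter number $h^\vee$. Fix a maximal torus $T$ and the Borel subgroup $B\supset T$ of the positive roots. For a set $I$ of simple roots, let $P_I\supset B$ be the parabolic subgroup whose Levi factor has the simple roots \emph{outside} $I$, and put $X_I=G/P_I$. Let $\rho_I$ be the sum of the fundamental weights belonging to $I$. Let $g_I$ be the Gelfand--Kirillov dimension of the simple module of highest weight $-\rho_I$ over the corresponding complex Lie algebra.

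\begin{theorem}\label{thm:upper}
Let $X=X_I$ with $I\neq\emptyset$.
\begin{enumerate}
\item[(a)] For every $p$, one has $\cd X\le\dim X-\ell$.
\item[(b)] For $p\ge h$, one has $\cd X\le\dim X-h^\vee+1$.
\item[(c)] There is a number $p_0$, depending only on the root system, such that for $p\ge p_0$
\[
\cd X\le\max_{J\subset I}\,(\dim X_J-g_J)\le\dim X-h+1.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:gr} follows from Theorem \ref{thm:schubert} and part (a). The other two parts have the following consequences.

\begin{coro}\label{cor:iso}
Let $X=G/P$ have Picard number one. Then
\[
\cd X=\dim X-h+1
\]
if $G$ has type $B$ or $C$ and $p\ge p_0$, or if $X$ is a spinor variety and $p\ge h$. For the other $X$ of type $D$ and $p\ge h$, the value is $\dim X-h$ or $\dim X-h+1$.
\end{coro}

\begin{coro}\label{cor:flag}
The full flag variety $\Fl_N$ of $SL_N$ satisfies
\[
\binom N2-\sqrt2\,N^{3/2}\ \le\ \cd\Fl_N\ \le\ \binom N2-\sqrt2\,N^{3/2}+11N,
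\]
the first inequality for every $p$ and the second for $p\ge p_0$. Moreover $\cd\Fl_5=2$ for $p\ge p_0$.
\end{coro}

In particular $\cd\Fl_N/\dim\Fl_N\to1$ in every characteristic. We do not obtain an exact formula for all flag varieties. What remains open is stated at the end of the paper.

Earlier work has concentrated on whether $\cd X=0$. This holds for projective spaces and $SL_3/B$ (Haastert \cite{Ha}), for $Sp_4/B$ (Samokhin \cite{Sa}, following Andersen and Kaneda \cite{AK}), and for quadrics of odd dimension $n\le p$ (Langer \cite{La}). R\c{a}czka (\cite{Ra}) showed that $\H^1(X,\D_X)\ne0$ for quadrics of even dimension at least four and $p\ge3$, and observed that the higher groups vanish there. His result includes $\Gr(2,4)$. The modules in Theorem \ref{thm:schubert} are the simple modules of \cite{LRT}. As in \cite{KL}, we use the filtration by Bruhat cells that underlies Kempf's complex (\cite{Ke}). Filtering Frobenius direct images by means of Frobenius kernels goes back to \cite{Ha} and \cite{AK}. The bound in (b) is modelled on Goldstein's computation of the ampleness of the tangent bundle (\cite{Go}), and the use of crystalline differential operators in (c) is suggested by \cite{BMR}.

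\section{Local cohomology}\label{sect:local}

Put $X=X_I$, $P=P_I$ and $n=\dim X$. Let $\Lambda$ be the weight lattice, $W$ the Weyl group and $\rho$ the half sum of the positive roots. Write $\cV(E)$ for the homogeneous bundle of a $P$-module $E$, and $\O(\lambda)=\cV(k_{-\lambda})$. Then $\cA=\cA_I=\O(\rho_I)$ is the smallest ample line bundle. We denote by $F$ the $k$-linear Frobenius endomorphism defined by the split form over $\mathbb F_p$.

Let $C=BwP/P$ be a Bruhat cell, with $w$ minimal in its coset. It is closed in $V_C=wU_P^-P/P\cong\mathbb A^n$, where $U_P^-$ is the opposite unipotent radical. The space $V_C$ has coordinates $x_\beta$ of weight $-\beta$, indexed by the roots $\beta$ of $wU_P^-w^{-1}$. The cell is defined by the vanishing of the $x_\beta$ with $\beta<0$.

\begin{lemma}\label{lem:cells}
Let $U\subset X$ be open and $B$-stable, and let $\cF$ be quasi-coherent. Then $\H^i(U,\cF)$ has a finite functorial filtration whose quotients are subquotients of the groups $\H^i_C(V_C,\cF)$ with $C\subset U$ and $\codim C\ge i$.
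\end{lemma}

\begin{proof}
Filter $U$ by closed subsets, adding one cell at a time, and use the exact sequences of local cohomology. Since $C$ is cut out by $\codim C$ equations in the affine scheme $V_C$, one has $\H^i_C(V_C,\cF)=0$ for $i>\codim C$.
\end{proof}

\begin{lemma}\label{lem:nonvan}
Let $U$ be a $B$-stable open set all of whose cells have codimension at most $e$. Suppose that $U$ contains a projective subvariety $Z$ with $\H^e(Z,\omega_X\otimes\cA|_Z)\ne0$. Then $\H^e(U,\O_U)\ne0$.
\end{lemma}

\begin{proof}
We first show that $\omega_X\otimes\cA$ is a direct summand of $F^r_*\O_X$ for large $q=p^r$. The line bundles $\mathcal N=\omega_X^{-1}\otimes\cA^{-1}$ and $\omega_X\otimes\cA^q$ belong to dominant weights. Hence the multiplication map
\[
\H^0(X,\mathcal N^q)\otimes\H^0(X,\omega_X\otimes\cA^q)\longrightarrow\H^0(X,\omega_X^{1-q})
\]
is onto (\cite{BK}, \S3.1). The target is $\operatorname{Hom}(F^r_*\O_X,\O_X)$, and it contains a Frobenius splitting (\cite{BK}, \S2.2). So some product $st$ takes $1$ to a nonzero constant. Then $s\colon\O_X\to F^r_*\mathcal N^q=\mathcal N\otimes F^r_*\O_X$ is split by a multiple of $t$, which proves the claim.

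It follows that $\H^e(U,\omega_X\otimes\cA)$ is a summand of $\H^e(U,\O_U)$. By Lemma \ref{lem:cells} the functor $\H^e(U,-)$ is right exact on quasi-coherent sheaves, so this summand maps onto $\H^e(Z,\omega_X\otimes\cA|_Z)$.
\end{proof}

\begin{lemma}\label{lem:canonical}
If $I=\{\alpha\}$ and $Z\ne X$ is a Schubert variety of dimension $e$, then $\H^e(Z,\omega_X\otimes\cA|_Z)\ne0$.
\end{lemma}

\begin{proof}
By duality we need a nonzero section of $\omega_Z\otimes\omega_X^{-1}\otimes\cA^{-1}$. Let $\widetilde Z=\overline{BuB/B}$ be the inverse image of $Z$ in $G/B$. Ramanathan's formula $\omega_{\widetilde Z}=\O(-\rho)(-\partial\widetilde Z)$ (\cite{Ram}, Theorem 4.2) shows that our sheaf pulls back to $\O(\rho-\rho_I)(-\partial\widetilde Z)$. It suffices to find a section of this pullback.

We have $us_\beta<u$ for all simple $\beta\ne\alpha$. Since $u$ is not the longest element, $us_\alpha>u$. Thus $u$ is minimal modulo the stabilizer $\{1,s_\alpha\}$ of the dominant weight $\rho-\rho_I$. The extremal section of $\O(\rho-\rho_I)$ which is invertible on $BuB/B$ therefore vanishes on $\partial\widetilde Z$.
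\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schubert}]
Schubert varieties are Cohen--Macaulay (\cite{BK}, \S3.4). By Peskine and Szpiro (\cite{PS}, Chapitre III, Proposition (4.1)),
\begin{equation}\label{eq:PS}
\SH^j_Y(\O_X)=0\quad\text{for }j\ne c.
\end{equation}
Hence $\H^i(X,\SH^c_Y(\O_X))=\H^{i+c}_Y(X,\O_X)$. Put $U=X\setminus Y$ and $e=n-m(Y)$. Since $\O_X$ has no higher cohomology, $\H^{j+1}_Y(X,\O_X)=\H^j(U,\O_U)$ for $j\ge1$. By Lemma \ref{lem:cells} these groups vanish for $j>e$.

Choose a cell $BwP/P\subset U$ of dimension $m(Y)$. The opposite Schubert variety $Z$ of $w$ has dimension $e$ and does not meet $Y$. It is a translate of a Schubert variety, so Lemmas \ref{lem:nonvan} and \ref{lem:canonical} give $\H^{e+1}_Y(X,\O_X)\ne0$ if $e\ge1$. If $e=0$, then $U$ is the big cell and $\H^1_Y(X,\O_X)=\O(U)/k\ne0$. So the top degree is $e+1-c=\dim Y+1-m(Y)$.
\end{proof}

\section{The examples}\label{sect:examples}

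\begin{proposition}\label{prop:typeA}
Let $X$ be the variety of flags $E_1\subset\dots\subset E_t$ in $k^N$ of dimensions $0<d_1<\dots<d_t<N$. For every $p$,
\[
\cd X\ge\dim X-tN+\binom{t+1}2 .
\]
\end{proposition}

\begin{proof}
Let $W_j$ be the span of the first $t+1-j$ basis vectors $v_1,\dots,v_{t+1-j}$, and $W'_j$ the span of the others. Put
\begin{gather*}
Y_j=\{E_j\cap W_j\ne0\},\qquad U=X\setminus\bigcup_jY_j,\\
Z=\{E_j\subset W'_j\text{ for all }j\}\subset U.
\end{gather*}
The variety $Z$ is a tower of Grassmann bundles of dimension $e=n-\sum d_j$. It is the zero scheme of the section $(v^*_{t+1-j}|_{E_j})_j$ of $\bigoplus E_j^*$. Hence $\omega_Z=\omega_X\otimes\cA|_Z$.

The set $U$ is $B$-stable, and its $T$-fixed points lie in $Z$. Since $Z$ is stable under the opposite Borel subgroup, it contains the opposite cells through these points. So all cells of $U$ have codimension at most $e$, and Lemma \ref{lem:nonvan} gives $\H^e(U,\O_U)\ne0$.

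Each $Y_j$ is a Schubert variety of codimension $c_j=N-d_j-t+j$. Let $\iota$ and $\iota_j$ be the inclusions of $U$ and $X\setminus Y_j$ in $X$. By \eqref{eq:PS}, $R\iota_{j*}\O$ lies in degrees $\le c_j-1$. The complex $R\iota_*\O_U$ is the derived tensor product of these complexes, so it lies in degrees $\le\sum(c_j-1)$. Its cohomology sheaves are $\D_X$-modules. The Leray spectral sequence now gives
\[
\cd X\ge e-\sum_j(c_j-1)=n-tN+\binom{t+1}2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:iso}
Let $X=G/P$ have Picard number one. For every $p$, one has $\cd X\ge\dim X-h+1$ in types $B$ and $C$ and for spinor varieties, and $\cd X\ge\dim X-h$ in type $D$.
\end{proposition}

\begin{proof}
The numbers in Theorem \ref{thm:schubert} depend only on the Bruhat order, so we may compute them for $p\ne2$. The spinor variety of $D_m$ is also that of $B_{m-1}$, and both groups have $h=2m-2$. We may therefore assume that $X$ consists of all isotropic $d$-planes $E$ in a symplectic or orthogonal space of dimension $N$, with $d\le N/2-2$ in type $D$.

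Let $v$ be a highest weight vector and $v'$ an isotropic vector with $(v,v')\ne0$. The Schubert variety $Y=\{v\in E\}$ consists of the isotropic $(d-1)$-planes in $v^\perp/kv$. Its codimension $c$ is $N-d$ in the symplectic case and $N-d-1$ in the orthogonal case. The nonempty closed set $\{E\subset v'^\perp\}$ has codimension at most $d$ and misses $Y$. By Lemma \ref{lem:cells}, a projective subvariety of $X\setminus Y$ has dimension at most $n-m(Y)$. Hence $m(Y)\le d$, and Theorem \ref{thm:schubert} gives $\cd X\ge n+1-c-d$. Finally, $h$ equals $N$, $N-1$, $N-2$ in types $C$, $B$, $D$ respectively.
\end{proof}

\section{Vanishing by weights}\label{sect:weights}

In this section we prove parts (a) and (b) of Theorem \ref{thm:upper}. Put $\delta=\cd X$. A chain of roots from an element of $I$ up to the highest root shows that
\[
n\ge h-1\ge h^\vee-1\ge\ell.
\]
So in each case it suffices to show that a violation of the bound forces $\delta=0$.

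Every $\D_X$-module is a quotient of a direct sum of modules
\[
\cP=\Diff(\cL,\O_X)=\D_X\otimes\cL^{-1},
\]
where $\cL$ is a line bundle. The functor $\H^\delta(X,-)$ is right exact on $\D_X$-modules and commutes with direct sums. Hence we can fix $\cL$ with
\[
H=\H^\delta(X,\cP)\ne0.
\]

The sheaf $\cP$ is a right module over $\D_\cL=\Diff(\cL,\cL)$, and it is quasi-coherent for the right action of $\O_X$ too. The algebra of distributions $A=\Dist(G)$ acts on $\cL$ by differential operators. So $A$ acts from the right on $\cP$, by $\D_X$-linear maps, and hence on $H$. The group $G(k)$ acts on $H$ by conjugation, and $g(xu)=g(x)\operatorname{Ad}(g)(u)$ for $x\in H$ and $u\in A$.

We use the following fact, which holds because sheaves of principal parts are locally free.
\begin{equation}\label{eq:ideal}
\text{If $\cI$ is an ideal, $u\in\D_\cL$ and $u(\cL)\subset\cI\cL$, then $u\in\cI\D_\cL$.}
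\end{equation}
Such a $u$ kills every section of a right $\D_\cL$-module that is killed by $\cI$.

The algebra $\Dist(T)$ is the ring of locally constant $k$-valued functions on $\widehat\Lambda=\Lambda\otimes\Z_p$. A $\Dist(T)$-module is thus a sheaf on $\widehat\Lambda$, and taking the stalk $H_\lambda=H\otimes_{\Dist(T)}k_\lambda$ is exact. Put
\[
\Sigma=\{\lambda\in\widehat\Lambda:H_\lambda\ne0\}.
\]
The conjugation action shows that $\Sigma$ is $W$-stable.

\begin{lemma}\label{lem:finite}
If $\Sigma$ is finite, then $\delta=0$.
\end{lemma}

\begin{proof}
In this case $H=\bigoplus_{\lambda\in\Sigma}H_\lambda$. The divided power $e_\beta^{(j)}$ of a root vector maps $H_\lambda$ to $H_{\lambda-j\beta}$, so it acts by zero for large $j$. By the Poincar\'e--Birkhoff--Witt theorem, the annihilator $\mathfrak a$ of $H$ has finite codimension in $A$.

Since $G\to X$ is smooth, the map $\cL^{-1}\otimes_kA\to\cP$, $\phi\otimes u\mapsto\phi\circ u$, is onto. So the $\D_X$-module $\cP/\cP\mathfrak a$ is a quotient of $\cL^{-1}\otimes_kA/\mathfrak a$, and is coherent over $\O_X$. On a simply connected smooth projective variety, every $\O_X$-coherent $\D_X$-module is a direct sum of copies of $\O_X$ (\cite{EM}). Hence $\cP/\cP\mathfrak a$ has no higher cohomology. On the other hand, right exactness gives
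\[
\H^\delta(X,\cP/\cP\mathfrak a)=H/H\mathfrak a=H\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}\,(a)]
Suppose that $\delta>n-\ell$. For each simple root $\alpha$, choose a cocharacter $\gamma_\alpha$ of $T$ which is positive on $\alpha$ and orthogonal to the other simple roots. We claim that there is an integer $M$ with the following property:
\begin{equation}\label{eq:bounded}
\text{for each $\lambda\in\Sigma$ there is $\alpha$ with }\langle\lambda,\gamma_\alpha\rangle\in\Z_{\ge-M}.
\end{equation}

By Lemma \ref{lem:cells}, $H$ is filtered by subquotients of the right $A$-modules $\H^\delta_C(V_C,\cP)$ with $\dim C\le n-\delta<\ell$. Let $C=BwP/P$ be such a cell. Some simple reflection $s_\alpha$ does not occur in a reduced word for $w$. The coordinates $x_\beta$ along $C$ satisfy $\beta>0>w^{-1}\beta$, so they have $\gamma_\alpha$-weight $0$. The coordinates generating the ideal $\cI$ of $C$ have $\gamma_\alpha$-weight $\ge0$.

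Trivialize $\cL$ on $V_C$ by a $T$-eigenvector, of $\gamma_\alpha$-weight $m_C$. For every $s$, the $\gamma_\alpha$-weights of $\Gamma(V_C,\cL/\cI^s\cL)$ then form a \emph{finite} set $S_s\subset\Z_{\ge m_C}$. Any $y\in\H^\delta_C(V_C,\cP)$ is killed from the right by some $\cI^s$. View $u\in\Dist(\mathbb G_m)$ as a function on $\Z_p$, acting through $\gamma_\alpha$. If $u$ vanishes on $S_s$, then $u(\cL)\subset\cI^s\cL$ on $V_C$, and $yu=0$ by \eqref{eq:ideal}. So the stalk of $\H^\delta_C(V_C,\cP)$ at $\lambda$ vanishes unless $\langle\lambda,\gamma_\alpha\rangle\in\Z_{\ge m_C}$. This proves \eqref{eq:bounded}.

Let $\Gamma$ be the finite set of $W$-conjugates of the $\gamma_\alpha$. For $\lambda\in\Sigma$ put
\[
\Gamma_\lambda=\{\gamma\in\Gamma:\langle\lambda,\gamma\rangle\in\Z_{\ge-M}\}.
\]
Since $\Sigma$ is $W$-stable, $\Gamma_\lambda$ meets every closed Weyl chamber. In an irreducible root system, any two nonzero vectors of a closed chamber have positive inner product. So for each nonzero $v\in\Lambda\otimes\mathbb R$ there is $\gamma\in\Gamma_\lambda$ with $\langle v,\gamma\rangle<0$. Therefore $\Gamma_\lambda$ spans, and the real polyhedron
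\[
\{v:\langle v,\gamma\rangle\ge-M\text{ for all }\gamma\in\Gamma_\lambda\}
\]
is bounded. It follows that $\lambda$ is rational, and that it lies both in this polyhedron and in the lattice of vectors that are integral on $\Gamma_\lambda$. As $\Gamma$ has finitely many subsets, $\Sigma$ is finite. Lemma \ref{lem:finite} completes the proof.
\end{proof}

For (b) and (c) we need the weights of Frobenius direct images. Let $G_r$ be the $r$-th Frobenius kernel, $q=p^r$, and $L(\mu)$ the simple $G$-module of highest weight $\mu$. Fix a $W$-invariant norm on $\Lambda\otimes\mathbb R$ coming from an inner product. Put
\[
\Pi=\sum_{\beta>0}[0,1]\beta=\rho+\operatorname{conv}(W\rho).
\]

\begin{lemma}\label{lem:frob}
Let $\cL=\cV(k_\lambda)$. Then $F^r_*\cL$ has a $G_r$-stable filtration with quotients $L(\mu)\otimes\cV(E)$, where $\mu$ is $q$-restricted, $E$ is a simple $P$-module, and $G_r$ acts on the first factor. For all $w\in W$ and all weights $\nu$ of $E$,
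\begin{equation}\label{eq:weights}
w\mu+q\nu\in\lambda+(q-1)\Pi .
\end{equation}
\end{lemma}

\begin{proof}
The bundle $F^r_*\cL$ is the homogeneous bundle on $G/G_rP$ attached to $\Ind_P^{G_rP}k_\lambda$. The weights of this module lie in $\lambda+(q-1)\Pi$. Simple $G_r$-modules extend to $G$, so the simple $G_rP$-modules are the $L(\mu)\otimes E^{[r]}$ (cf.~\cite{J2}, II.9.6). Take a composition series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}\,(b)]
Suppose that $\delta>n-h^\vee+1$. Let $Y$ be the union of the cells of dimension at most $h^\vee-2$, with ideal $\cI$. By Lemma \ref{lem:cells}, the map $\H^\delta_Y(X,\cP)\to H$ is onto.

Let $\theta$ be the highest root. Its coroot has height $h^\vee-1$. A simple reflection that keeps a long root positive lowers the height of its coroot by at most one, and it makes a positive root negative only if that root is simple. So $w^{-1}\theta>0$ whenever $w$ has length at most $h^\vee-2$. The root subgroup $U_\theta$ is normal in $B$, and therefore fixes $Y$ pointwise.

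Thus $U_\theta=\operatorname{Spec}k[t]$ acts on each infinitesimal neighbourhood of $Y$, preserving its affine open sets. The coaction on the local sections of $\cL/\cI^s\cL$ is linear over the $p^a$-th powers for large $a$. The sections are finitely generated over these powers, so the coaction has bounded degree in $t$. This means that $e_\theta^{(j)}(\cL)\subset\cI^s\cL$ for $j\gg0$.

Compute $\H^\delta_Y(X,\cP)$ with a resolution by injective quasi-coherent right $\D_\cL$-modules. These are injective over $\O_X$, hence flasque. Each class is represented by a section killed by some $\cI^s$. By \eqref{eq:ideal}, $\Dist(U_\theta)$ acts locally finitely on $H$, and so do its conjugates.

The conjugates of $e_\theta$ span the Lie algebra of $G$. Choose conjugates $U_1,\dots,U_b$ of $U_\theta$ whose tangent vectors form a basis. Then $A=\Dist(U_1)\cdots\Dist(U_b)$, so $A$ acts locally finitely on $H$. By \cite{J2}, II.1.20, the antipode turns $H$ into a rational $G$-module. In view of Lemma \ref{lem:finite}, it remains to bound its composition factors.

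Let $L(\mu)^*$ be one of them, and take $r$ so large that $\mu$ is $q$-restricted. The sheaf $\cP$ is the union over $r$ of its subsheaves of $\O_X^{p^r}$-linear operators. Hence, for large $r$, the module $L(\mu)^*$ is a $G_{r+1}$-subquotient of $\operatorname{Ext}^\delta(F^{r+1}_*\cL,F^{r+1}_*\O_X)$, where the action comes from the first argument. So $L(\mu)$ occurs in the filtration of $F^{r+1}_*\cL$.

Apply $F_*$ to the filtration of $F^r_*\cL$. By Steinberg's tensor product theorem, $F^r_*\cL$ has a factor $L(\mu)\otimes\cV(E)$ such that $\Ind_P^{G_1P}E$ has a trivial $G_1$-composition factor. This module embeds in $\Ind_B^{G_1B}E$. The linkage principle (\cite{J2}, II.9.15) then gives a weight $\nu$ of $E$ with $\sigma=\nu-\rho\in W\rho+p\Lambda$. As $p\ge h$, the weight $\sigma$ is regular, so $\|\sigma\|\ge\|\rho\|$. By \eqref{eq:weights},
\[
\|w\mu+q\sigma+\rho-\lambda\|\le(q-1)\|\rho\|\le q\|\sigma\|.
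\]
Pairing with $\sigma$ yields $(w\mu,\sigma)\le\|\rho-\lambda\|\,\|\sigma\|$ for all $w$. Choose $w$ so that $w\mu$ and $\sigma$ lie in one closed chamber. Then $(w\mu,\sigma)\ge\varepsilon\|\mu\|\,\|\sigma\|$, where $\varepsilon>0$ depends only on the root system. Hence $\|\mu\|\le\|\rho-\lambda\|/\varepsilon$, and $\Sigma$ is finite.
\end{proof}

\section{Lifting to characteristic zero}\label{sect:lift}

Let $\Dc$ be the sheaf of crystalline differential operators, generated by functions and vector fields without divided powers (\cite{BMR}). It is defined over any base ring and commutes with base change. It equals $\D$ over $\C$, and it maps to $\D$ over $k$.

We first work over $\C$, with the Lie algebra $\g$ and its simple highest weight modules $L_\C(\nu)$. The proof of the next statement is deferred to \S\ref{sect:proof}.

\begin{proposition}\label{prop:zero}
Over $\C$, for every homogeneous vector bundle $\cV$ on $X_I$,
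\[
\H^i(X_I,\cV\otimes\D\otimes\cA_I)=0\quad\text{for }i>\dim X_I-g_I.
\]
\end{proposition}

If $N$ is a finitely generated $(\g,P_I)$-module, then $\cV(N)$ is a coherent $\D$-module on $X_I$. This construction is exact and is compatible with pullback along $X_I\to X_J$ for $J\subset I$. It takes $U(\g)\otimes_{U(\mathfrak p_I)}E$ to $\D\otimes\cV(E)$. It takes $V\otimes N$, for a $G$-module $V$, to a direct sum of copies of $\cV(N)$.

Fix a finite set $S\subset\Lambda$ which is stable under the dot action of $W$ and contains all weights of norm at most $1+\sum_{\beta>0}\|\beta\|$. Let $S_I$ consist of the $\nu\in S$ with $\langle\nu,\alpha^\vee\rangle\ge0$ for all simple $\alpha\notin I$. For $\nu\in S_I$, let $\cV_{I,\nu}$ be the irreducible homogeneous bundle of highest weight $\nu$ on $X_I$, and put $\cM_{I,\nu}=\cV(L_\C(\nu))$. Call a module on $X_I$ \emph{admissible} if it has a finite filtration with quotients among the $\cM_{I,\nu}$.

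\begin{lemma}\label{lem:O}
Let $\nu\in S_I$. Then $\Dc\otimes\cV_{I,\nu}$ is admissible, and one of the following holds.
\begin{enumerate}
\item[(i)] $\cM_{I,\nu}$ is the pullback of $\cM_{J,\nu}$ for some $J\subsetneq I$.
\item[(ii)] There is an exact sequence $0\to\mathcal K\to\mathcal Q\to\cM_{I,\nu}\to0$, in which $\mathcal K$ is admissible and $\mathcal Q$ is a summand of a finite direct sum of copies of $\Dc\otimes\cA_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A generalized Verma module has finite length and a central character. This gives the first assertion. If $\langle\nu,\alpha^\vee\rangle\ge0$ for some $\alpha\in I$, then (i) holds with $J=I\setminus\{\alpha\}$.

Otherwise $\langle\nu+\rho,\alpha^\vee\rangle\le0$ for all $\alpha\in I$. We use the following theorem of Bernstein and Gelfand (\cite{BG}, Theorem 3.3). Let $\lambda,\nu$ be integral weights with $\lambda+\rho$ dominant, and assume $\langle\nu+\rho,\beta^\vee\rangle\le0$ for all positive roots $\beta$ orthogonal to $\lambda+\rho$. Then the projective cover of $L_\C(\nu)$ in category $\O$ is a summand of $V\otimes M(\lambda)$, where $M(\lambda)$ is the Verma module and $V$ is a suitable finite-dimensional module.

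This applies to $\lambda=-\rho_I$. Since $L_\C(\nu)$ is locally finite over $\mathfrak p_I$, it is a quotient of $V\otimes(U(\g)\otimes_{U(\mathfrak p_I)}\C_{-\rho_I})$. Let $Q$ be the component of this module with the generalized central character of $L_\C(\nu)$. Then $\mathcal Q=\cV(Q)$ satisfies (ii).
\end{proof}

Lemma \ref{lem:O}, for all $I$, involves only finitely many coherent $\Dc$-modules and maps. All of them can be defined over a finitely generated subring $R\subset\C$. By generic flatness, applied to good filtrations, we may localize $R$ so that the modules are flat over $R$.

The groups $\H^i(X_{I,R},\cV_{I,\nu}\otimes\Dc\otimes\cA_I)$ are finitely generated right modules over the enveloping algebra $U(\g_R)$. Indeed, their associated graded modules are subquotients of the cohomology of vector bundles on $T^*X_{I,R}$, which is proper over $\g_R^*$. After a further localization they therefore vanish in the range of Proposition \ref{prop:zero}.

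For large $p$ there is a homomorphism $R\to k$. By flatness, we can choose $p_0$ such that the following hold over $k$ for $p\ge p_0$: Lemma \ref{lem:O} is true for the reduced modules, the reduced bundles $\cV_{I,\nu}$ are still irreducible, and
\begin{equation}\label{eq:reduced}
\H^i(X_I,\cV_{I,\nu}\otimes\Dc\otimes\cA_I)=0\quad\text{for }\nu\in S_I,\ i>\dim X_I-g_I.
\end{equation}
The choice of $p_0$ does not depend on the Frobenius exponent $r$ used below.

\begin{proof}[Proof of Theorem \ref{thm:upper}\,(c)]
Put $b_I=\max_{J\subset I}(\dim X_J-g_J)$, and put $\cE_I=F^r_*\O_{X_I}$ for a fixed $r\ge1$. Averaging \eqref{eq:weights} over $W$ gives
\[
\|\nu\|\le\|\lambda\|/q+\sum_{\beta>0}\|\beta\|.
\]
Hence $\cE_I$ is filtered by bundles $\cV_{I,\nu}$ with $\nu\in S_I$. For any line bundle $\cL$, the same is true of the dual bundle $(F^r_*\cL)^\vee$ once $r$ is large.

We claim that
\begin{equation}\label{eq:claim}
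\H^i(X_I,\cE_I\otimes\cM)=0\quad\text{for $i>b_I$ and all admissible $\cM$.}
\end{equation}
We use induction on $|I|$, the case $I=\emptyset$ being trivial, and descending induction on $i$. We may assume $\cM=\cM_{I,\nu}$.

In case (i) of Lemma \ref{lem:O}, let $\pi\colon X_I\to X_J$ be the projection. Since $R\pi_*\O=\O$ and $\pi$ commutes with $F$, we have $R\pi_*\cE_I=\cE_J$. The projection formula reduces the claim to $X_J$, and $b_J\le b_I$. In case (ii), we have $\H^i(\cE_I\otimes\mathcal Q)=0$ by \eqref{eq:reduced}, and $\H^{i+1}(\cE_I\otimes\mathcal K)=0$ by descending induction. This proves \eqref{eq:claim}.

Now let $\cP=\Diff(\cL,\O_X)$, and let $\cP_r\subset\cP$ be the subsheaf of $\O_X^{p^r}$-linear operators. We have $F^r_*\cP=\Diff(F^r_*\cL,F^r_*\O_X)$. So the inclusion $F^r_*\cP_r\subset F^r_*\cP$ factors as
\[
\cE_I\otimes(F^r_*\cL)^\vee\longrightarrow\cE_I\otimes\Dc\otimes(F^r_*\cL)^\vee\longrightarrow\cE_I\otimes\D\otimes(F^r_*\cL)^\vee .
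\]
For large $r$ the module $\Dc\otimes(F^r_*\cL)^\vee$ is admissible. By \eqref{eq:claim}, the middle term then has no cohomology above degree $b_I$. Thus $\H^i(X,\cP_r)\to\H^i(X,\cP)$ is zero for $i>b_I$. Since $\cP=\bigcup_r\cP_r$, we get $\H^i(X,\cP)=0$. This holds for every $\cL$, so $\cd X\le b_I$.

It remains to see that $g_J\ge h-1$ for $J\ne\emptyset$. The associated variety of the annihilator of $L_\C(-\rho_J)$ is the closure of a nilpotent orbit of dimension $2g_J$. This orbit is nonzero because the module is infinite-dimensional. It is special because the highest weight is integral (\cite{BV}). Every nonzero special orbit has dimension at least $2h-2$, by the classification in \cite{CM}.
\end{proof}

Corollary \ref{cor:iso} follows from Proposition \ref{prop:iso} and Theorem \ref{thm:upper}, since $h^\vee=h$ in type $D$.

\begin{proof}[Proof of Corollary \ref{cor:flag}]
If $|J|=t$ and $n_0,\dots,n_t$ are the block sizes of the Levi factor of $P_J$, then $\dim X_J=\binom N2-\sum_j\binom{n_j}2$. Pullback to $\Fl_N$ preserves cohomology, so $\cd\Fl_N\ge\cd X_J$. Choose $t+1=\lceil\sqrt{N/2}\,\rceil$ blocks of sizes as equal as possible. Then
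\[
\sum_j\binom{n_j}2\le\frac{N^2}{2(t+1)}\le\frac{N^{3/2}}{\sqrt2},\qquad tN\le\frac{N^{3/2}}{\sqrt2},
\]
and Proposition \ref{prop:typeA} gives the lower bound.

For the upper bound let $J$ be arbitrary. The coordinates of $\rho-\rho_J$ form a weakly decreasing sequence with $N-t$ distinct values. Let $c_i$ be the number of values that occur at least $i$ times. These are the column lengths of the Robinson--Schensted tableau of the sequence, so (\cite{BX})
\[
g_J=\binom N2-\sum_i\binom{c_i}2=\frac12\Bigl(N^2-\sum_ic_i^2\Bigr).
\]
We have $c_i\le c_1=N-t$ and $\sum_{i\ge2}c_i=t$. Therefore
\begin{equation}\label{eq:gJ}
g_J\ge\max\bigl(t(N-t),\,tN/2\bigr).
\end{equation}
If $t>3\sqrt N$, then $g_J>\sqrt2N^{3/2}$. If $t\le3\sqrt N$, then
\begin{align*}
\sum_j\binom{n_j}2+g_J&\ge\frac{N^2}{2(t+1)}+(t+1)N-\frac{3N}2-t^2\\
&\ge\sqrt2\,N^{3/2}-11N.
\end{align*}
Now apply Theorem \ref{thm:upper}\,(c).

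Finally let $N=5$. For $t=1,2,3,4$ we have $\dim X_J\le6,8,9,10$, while \eqref{eq:gJ} gives $g_J\ge4,6,8,10$. So $\cd\Fl_5\le2$ for $p\ge p_0$, and equality follows from $\cd\Gr(2,5)=2$.
\end{proof}

\section{Proof of vanishing in characteristic zero}\label{sect:proof}

We prove Proposition \ref{prop:zero} by the support method of Borho and Brylinski (\cite{BoB}). Put $X=X_I$, $n=\dim X$ and
\[
H=\H^i(X,\cV\otimes\D\otimes\cA)=\H^i(X,\Diff(\cA^{-1},\cV)).
\]
The actions on $\cV$ and $\cA^{-1}$ make $H$ a $U(\g)$-bimodule. The order of differential operators induces a filtration on $H$. On $\operatorname{gr}H$ the left and right actions of $S(\g)$ agree, and $\operatorname{gr}H$ is a subquotient of $\H^i(T^*X,\cV\otimes\cA)$.

The moment map $T^*X\to\g^*$ is proper. So $\operatorname{gr}H$ is finitely generated, and it is supported on the locus $K_i$ where the fibres have dimension at least $i$. The variety $T^*X\times_{\g^*}T^*X$ is, up to a sign in one factor, the union of the conormal bundles of the finitely many $G$-orbits in $X\times X$. It has dimension $2n$, and hence $\dim K_i\le2(n-i)$. Thus $H$ is finitely generated on each side, and its Gelfand--Kirillov dimension as a right module is at most $2(n-i)$.

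Suppose that $H\ne0$, and let $\mathfrak a$ be its right annihilator. If $x_1,\dots,x_s$ generate $H$ as a left module, then $u\mapsto(x_1u,\dots,x_su)$ embeds $U(\g)/\mathfrak a$ in $H^{\oplus s}$. So
\[
\GK U(\g)/\mathfrak a\le2(n-i).
\]
Convert the right action into a left action by the antipode. The fibre of $\D\otimes\cA$ at the base point is then $U(\g)\otimes_{U(\mathfrak p_I)}\C_{-\rho_I}$. Hence the centre of $U(\g)$ acts on $H$ by the central character of $L_\C(-\rho_I)$. Since $\rho-\rho_I$ is dominant, the annihilator of $L_\C(-\rho_I)$ is the unique maximal ideal with this central character. The quotient by this ideal has Gelfand--Kirillov dimension $2g_I$. (For both facts see \cite{J1}.) We conclude that $2g_I\le2(n-i)$, as required.\qed

\begin{remark}
Let $X$ have Picard number one. Its effective good divisibility $\operatorname{e.d.}(X)$ is the largest $s$ such that any two nonzero effective classes of total codimension at most $s$ have nonzero product. It has been computed in \cite{MOS} and \cite{HLL}, and it equals $\min_Y(\codim Y+m(Y))-1$. So Theorem \ref{thm:schubert} gives, for every $p$,
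\[
\cd X\ge\dim X-\operatorname{e.d.}(X).
\]
Equality holds in all cases where we have determined $\cd X$. We do not know whether it always holds. The question remains open for small $p$ outside type $A$, for the Grassmannians of isotropic $d$-planes in type $D_m$ with $2\le d\le m-2$, and in types $E$ and $F$.
\end{remark}

\end{document}
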